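\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\wto}{\stackrel{*}{\to}}
\newcommand{\diam}{\operatorname{diam}}

\title[Continuity of polarization]{A short proof of the continuity of polarization for Riesz-like kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reznikov, Saff and Vlasiuk proved that the polarization $P_f(\mu)=\inf_{y\in A}\int f(|x-y|)\dd\mu(x)$ is weak-star continuous in $\mu$ when $A\subset\R^p$ is a compact $d$-regular set and $f$ is $d$-Riesz-like. We give a short proof that uses no results from potential theory. Averaging against the weight $(r+|y-z|)^{-d}$ shows that replacing $f(t)$ by the bounded continuous function $f(t+r)$ changes the polarization by a factor that tends to $1$ as $r\to0$, uniformly over all measures. This reduces the theorem to the obvious case of a continuous kernel. Their minimum principle, and their theorem on limits of optimal $N$-point configurations, follow in a few lines each.
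\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\R^p$ be compact and let $f\colon[0,\infty)\to[0,\infty]$ be lower semi-continuous. By a measure we always mean a finite positive Borel measure on $A$. The \emph{potential} and the \emph{polarization} of a measure $\mu$ are
\[
U_f^\mu(y):=\int_A f(|x-y|)\dd\mu(x),\qquad P_f(\mu):=\inf_{y\in A}U_f^\mu(y).
\]
We write $\nu_N\wto\nu$ if $\int\varphi\dd\nu_N\to\int\varphi\dd\nu$ for all $\varphi\in C(A)$.

\begin{defin}
An \emph{$N$-point normalized counting measure} is a measure $\frac1N\sum_{j=1}^N\delta_{x_j}$, where the points $x_j\in A$ need not be distinct. The supremum of $P_f$ over these measures is the \emph{$N$-th Chebyshev constant} $\PP_f(A,N)$. The supremum of $P_f$ over all probability measures is denoted by $T_f(A)$, and a probability measure attaining it is said to \emph{solve the continuous polarization problem}.
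\end{defin}

Background on these quantities can be found in \cite{BHS}. The values of the two problems are linked by a classical result.

\begin{theorem}[Ohtsuka, \cite{Ohtsuka}]\label{thohtsuka}
We have $\PP_f(A,N)\to T_f(A)$ as $N\to\infty$.
\end{theorem}

Linking the maximizers is harder, because for singular $f$ the functional $P_f$ is in general only lower semi-continuous. Simanek did so under assumptions on the equilibrium measure, that is, on the probability measure minimizing $\int U_f^\mu\dd\mu$.

\begin{theorem}[Simanek, \cite{Simanek}]\label{thsimanek}
Suppose that the equilibrium measure $\mu_{eq}$ is unique, has support $A$, and has potential equal to a constant $W\in(0,\infty)$ on $A$. Then $N$-point normalized counting measures $\nu_N$ satisfy $P_f(\nu_N)\to W$ if and only if $\nu_N\wto\mu_{eq}$.
\end{theorem}

Reznikov, Saff and Vlasiuk \cite{RSV} replaced these assumptions by the two conditions below. Here $\HH_d$ is the $d$-dimensional Hausdorff measure, $0<d\leqslant p$, and $B(y,t)$ is the open ball.

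\begin{defin}
A compact set $A\subset\R^p$ with $\diam A>0$ is \emph{$d$-regular} if there are $c,C>0$ such that
\begin{equation}\label{regular}
ct^d\leqslant\HH_d(A\cap B(y,t))\leqslant Ct^d,\qquad y\in A,\quad 0<t<\diam A.
\end{equation}
\end{defin}

\begin{defin}
A continuous, strictly decreasing function $f\colon(0,\infty)\to(0,\infty)$ is \emph{$d$-Riesz-like} if $t^sf(t)$ is non-decreasing on $(0,t_0]$ for some $s\in(0,d)$ and $t_0>0$. We put $f(0):=\lim_{t\to0^+}f(t)\in(0,\infty]$.
\end{defin}

The model case is $f(t)=t^{-s}$ with $0<s<d$. The purpose of this note is to give a simpler proof of the main theorem of \cite{RSV} and of its application to Chebyshev constants.

\begin{theorem}[{\cite[Theorem 1.8]{RSV}}]\label{maintheorem}
Suppose $A$ is $d$-regular and $f$ is $d$-Riesz-like. Then $\nu_N\wto\nu$ implies $P_f(\nu_N)\to P_f(\nu)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.9]{RSV}}]\label{limits}
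For the same $A$ and $f$, let $\nu_N$ be $N$-point normalized counting measures with $P_f(\nu_N)=\PP_f(A,N)$. Then each weak$^*$ limit point of $(\nu_N)$ solves the continuous polarization problem.
\end{theorem}

The proof in \cite{RSV} combines the principle of descent \cite{Fuglede}, the lower envelope theorem \cite{Brelot}, and a minimum principle that removes the exceptional set left by the lower envelope theorem. The minimum principle is obtained by showing that a potential is the limit of its averages over small balls at every point of $A$. This Lebesgue point property is also the tool used by D\k{a}browski and Orponen \cite[Theorem B.1]{DO} to extend the principle to continuous lower bounds for logarithmic potentials.

We use none of these results. The average of the kernel over a ball is estimated in \cite[Lemma 2.8]{RSV} only up to a constant factor, which then has to be removed by splitting the measure. We average instead against $(r+|y-z|)^{-d}$, a weight that gives comparable mass to all scales between $r$ and $\diam A$. The resulting bound has a constant arbitrarily close to $1$, and it has a \emph{continuous} kernel on its right-hand side. The first feature makes Lebesgue points unnecessary, and the second makes the two limit theorems unnecessary. The proof also gives a uniform statement, Theorem \ref{comparison}.

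Several ingredients are borrowed. Bounding the minimum of a potential by an average and changing the order of integration is the starting point of both \cite{Simanek} and \cite{RSV}. Shifting the argument of a kernel is a standard regularization; for a use in polarization see \cite[Section 4]{BMMS}. Spreading mass evenly over many scales is the idea behind the familiar logarithmic cutoff. The contribution of this note is Proposition \ref{averaging} and the route through it.

\section{A comparison principle for Riesz-like potentials}

From now on $A$ is $d$-regular and $f$ is $d$-Riesz-like. For $r>0$ put
\[
f_r(t):=f(t+r),\qquad t\geqslant0.
\]
This function is finite and continuous, and $f_r\leqslant f$.

\begin{theorem}\label{comparison}
Let $\eta>0$. If $r>0$ is small enough, then every measure $\mu$ satisfies
\[
P_{f_r}(\mu)\leqslant P_f(\mu)\leqslant(1+\eta)P_{f_r}(\mu).
\]
\end{theorem}

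The theorem comes from the following way of smearing out a point mass.

\begin{prop}\label{averaging}
Let $\eta>0$. If $r>0$ is small enough, then for every $y\in A$ there is a probability measure $\sigma$ on $A$ such that
\begin{equation}\label{key}
U_f^\sigma(x)\leqslant(1+\eta)f_r(|x-y|),\qquad x\in A.
\end{equation}
\end{prop}

Write $D:=\diam A$, $R:=D+1$, and let $\HH$ be the restriction of $\HH_d$ to $A$. By compactness $\HH(A)<\infty$, so after enlarging $C$ the upper bound in \eqref{regular} holds for all $t>0$. We may assume $t_0\leqslant R$. The next lemma records what the definitions give directly.

\begin{lemma}\label{basic}
For $0<\lambda<1$ let $\theta(\lambda):=\sup_{0<t\leqslant R}f(\lambda t)/f(t)$. There are constants $C_1,C_2$ such that
\begin{enumerate}
\item[(a)] $\theta(\lambda)\leqslant C_1\lambda^{-s}$, and $\theta(\lambda)\to1$ as $\lambda\to1^-$;
\item[(b)] $\int_{B(x,\rho)}f(|x-z|)\dd\HH(z)\leqslant C_2\rho^df(\rho)$ for $x\in A$ and $0<\rho\leqslant R$.
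\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $t\leqslant t_0$ we have $1\leqslant f(\lambda t)/f(t)\leqslant\lambda^{-s}$. For $t_0\leqslant t\leqslant R$ the ratio is at most $f(\lambda t_0)/f(R)\leqslant\lambda^{-s}f(t_0)/f(R)$, and it tends to $1$ uniformly as $\lambda\to1^-$, since $\log f$ is uniformly continuous on $[t_0/2,R]$.

(b) Sum over the shells $2^{-k-1}\rho\leqslant|x-z|<2^{-k}\rho$. By \eqref{regular} and (a), the integral is at most
\[
\sum_{k\geqslant0}C(2^{-k}\rho)^df(2^{-k-1}\rho)\leqslant 2^sCC_1\,\rho^df(\rho)\sum_{k\geqslant0}2^{-k(d-s)},
\]
and the last series converges because $s<d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{averaging}]
Let $0<r<\min\{1,D\}$ and $y\in A$. Define
\[
\textup{d}\sigma(z):=\frac1Z\cdot\frac{\textup{d}\HH(z)}{(r+|y-z|)^d},
\]
where $Z<\infty$ is chosen so that $\sigma(A)=1$. By Tonelli's theorem and \eqref{regular},
\begin{equation}\label{mass}
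Z=d\int_0^\infty\frac{\HH(B(y,t))}{(r+t)^{d+1}}\dd t\geqslant cd\int_r^D\frac{t^d}{(2t)^{d+1}}\dd t=\frac{cd}{2^{d+1}}\log\frac Dr.
\end{equation}
Fix $\lambda\in(0,1)$ with $\theta(\lambda)\leqslant1+\eta/2$. Given $x\in A$, put $\rho:=r+|x-y|\leqslant R$. Outside the ball $B(x,\lambda\rho)$ the kernel is small:
\[
f(|x-z|)\leqslant f(\lambda\rho)\leqslant(1+\eta/2)f(\rho).
\]
Inside this ball the density of $\sigma$ is small, because
\[
r+|y-z|\geqslant\rho-|x-z|\geqslant(1-\lambda)\rho.
\]
Integrating over the two regions and using Lemma \ref{basic}(b), we get
\begin{align*}
U_f^\sigma(x)&\leqslant\Bigl(1+\frac\eta2\Bigr)f(\rho)+\frac{1}{Z(1-\lambda)^d\rho^d}\int_{B(x,\rho)}f(|x-z|)\dd\HH(z)\\
&\leqslant\Bigl(1+\frac\eta2+\frac{C_2}{Z(1-\lambda)^d}\Bigr)f(\rho).
\end{align*}
By \eqref{mass}, the last fraction is at most $\eta/2$ once $r$ is below a threshold independent of $x$ and $y$. Since $f(\rho)=f_r(|x-y|)$, this is \eqref{key}.
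\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
The first inequality holds because $f_r\leqslant f$. For the second, let $y\in A$ and take $\sigma$ from Proposition \ref{averaging}. By Tonelli's theorem,
\begin{equation}\label{swap}
P_f(\mu)\leqslant\int U_f^\mu\dd\sigma=\int U_f^\sigma\dd\mu\leqslant(1+\eta)U_{f_r}^\mu(y).
\end{equation}
Now take the infimum over $y$.
\end{proof}

The minimum principle of \cite{RSV} is not needed for the theorems of the introduction, but \eqref{swap} proves it as well. A set $E\subset A$ is \emph{$f$-negligible} if $\tau(F)=0$ whenever $F\subset E$ is compact and $\tau$ is a measure whose potential $U_f^\tau$ is bounded on $F$.

\begin{theorem}[{\cite[Theorem 2.5]{RSV}}]\label{minimum}
If $U_f^\mu\geqslant M$ on $A\setminus E$, where $M$ is a constant and $E$ is $f$-negligible, then $U_f^\mu\geqslant M$ on $A$.
\end{theorem}

\begin{proof}
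Let $y\in A$ and $\eta>0$, and take $r$ and $\sigma$ as in Proposition \ref{averaging}. By \eqref{key}, $U_f^\sigma\leqslant(1+\eta)f(r)$ on $A$, so $\sigma$ vanishes on compact subsets of $E$. By inner regularity it vanishes on the Borel set $\{z\in A: U_f^\mu(z)<M\}\subset E$. Hence \eqref{swap} gives
\[
M\leqslant\int U_f^\mu\dd\sigma\leqslant(1+\eta)U_{f_r}^\mu(y)\leqslant(1+\eta)U_f^\mu(y),
\]
and we let $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{maintheorem} and Theorem \ref{limits}}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Fix $\eta>0$ and take $r$ as in Theorem \ref{comparison}. The kernel $f_r(|x-y|)$ is uniformly continuous on $A\times A$, and the masses $\nu_N(A)$ are bounded. Thus the potentials $U_{f_r}^{\nu_N}$ are equicontinuous on $A$. They converge to $U_{f_r}^\nu$ pointwise, hence uniformly, and so $P_{f_r}(\nu_N)\to P_{f_r}(\nu)$. By Theorem \ref{comparison}, the three numbers
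\[
\liminf_N P_f(\nu_N),\qquad\limsup_N P_f(\nu_N),\qquad P_f(\nu)
\]
all lie between $P_{f_r}(\nu)<\infty$ and $(1+\eta)P_{f_r}(\nu)$. Any two of them therefore differ by at most $\eta P_{f_r}(\nu)\leqslant\eta P_f(\nu)<\infty$. As $\eta$ is arbitrary, they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
Suppose $\nu_N\wto\nu^*$ along a subsequence $\mathcal N$; then $\nu^*(A)=1$. Given a probability measure $\mu$, choose $N$-point normalized counting measures $\mu_N\wto\mu$. (The empirical measures of independent samples from $\mu$ almost surely have this property, by the strong law of large numbers applied to a countable dense subset of $C(A)$.) The optimality of $\nu_N$ and two applications of Theorem \ref{maintheorem} give
\[
P_f(\nu^*)=\lim_{N\in\mathcal N}P_f(\nu_N)\geqslant\lim_{N\in\mathcal N}P_f(\mu_N)=P_f(\mu).
\]
Hence $P_f(\nu^*)=T_f(A)$.
\end{proof}

\begin{remark*}
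Let $A=A_1\cup\dots\cup A_m$, where each $A_k$ is $d_k$-regular and $f$ is $d_k$-Riesz-like for every $k$. The closing remark of \cite{RSV} extends Theorems \ref{maintheorem}, \ref{limits} and \ref{minimum} to this setting when the sets $A_k$ are at positive distances from each other. The proof above needs no such separation. For $y\in A_k$, run it with $d=d_k$, $\HH=\HH_{d_k}|_{A_k}$, $D=\diam A_k$ and $R=\diam A+1$. The lower bound in \eqref{regular} is used only for balls centered at $y$. The upper bound holds for balls with any center, with $2^dC$ in place of $C$, since a ball of radius $t$ that meets $A_k$ lies in a ball of radius $2t$ centered on $A_k$. Thus Proposition \ref{averaging} holds for $A$, with the smallest of the $m$ thresholds for $r$, and everything after it is unchanged.
\end{remark*}

\end{document}
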